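\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,array}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}
\def\K{{\mathbb K}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\sp#1{\langle #1\rangle}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}
\def\starttab{\par\smallskip\noindent\begingroup\footnotesize\upshape\renewcommand{\arraystretch}{1.3}%
\begin{tabular}{|l|P{6.2cm}|P{4.3cm}|P{3.7cm}|}\hline
&Defining relations&Conditions&Isomorphisms\\ \hline}
\def\stoptab{\end{tabular}\endgroup\par\medskip}

\title{Quadratic and cubic PBW algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
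Over an algebraically closed field of any characteristic, we classify up to isomorphism the non-regular quadratic algebras with Hilbert series $(1-t)^{-3}$ and the non-regular cubic algebras with Hilbert series $(1+t)^{-1}(1-t)^{-3}$. Together with the description of the regular ones by Artin, Tate and Van den Bergh, this extends the classification of Iyudu and Shkarin to characteristics $2$ and $3$. A new one-parameter family appears in each of them. We also weaken the hypothesis on the Hilbert series. An algebra with three generators and three quadratic relations such that $\dim A_3\geq10$ and $\dim A_4\geq15$ either has Hilbert series $(1-t)^{-3}$ or grows exponentially. A similar dichotomy holds for cubic algebras.
\end{abstract}

{\small\noindent{\bf MSC:} 16S37, 16P90, 16E65

\noindent{\bf Keywords:} quadratic algebras, cubic algebras, Hilbert series, quasipotentials, point modules, growth}

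\section{Introduction}

In what follows $\K$ is an algebraically closed field, with no restriction on its characteristic. The Hilbert series of a graded space $B$ is $H_B=\sum\dim B_n\,t^n$. For a finite dimensional space $V$ and a subspace $R$ of the tensor power $V^k$, let $A(V,R)$ be the quotient of the tensor algebra of $V$ by the ideal generated by $R$. It is called {\it quadratic} if $k=2$ and {\it cubic} if $k=3$. It has {\it subexponential growth} if $\limsup(\dim A_n)^{1/n}\leq1$. Isomorphisms are graded. We study the classes
$$
\Omega=\{A\text{ quadratic}:H_A=(1-t)^{-3}\},\qquad
\Lambda=\{A\text{ cubic}:H_A=(1+t)^{-1}(1-t)^{-3}\}.
$$

The Artin--Schelter regular algebras of dimension $3$ generated in degree one, {\it regular} for short, lie in $\Omega\cup\Lambda$ \cite[Theorem 1.5]{AS}. Artin, Tate and Van den Bergh \cite{ATV} classified them, in every characteristic, by a scheme with an automorphism and a line bundle. Explicit lists of the quadratic ones, under restrictions on the characteristic, are given in \cite{MS,IM,Ma}. Iyudu and Shkarin \cite[Theorem 1.11]{IS} tabulated the whole of $\Omega$ and $\Lambda$ for ${\rm char}\,\K\notin\{2,3\}$ by Gr\"obner basis computations, and asked for the classification in the two remaining characteristics.

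We give a single classification of the non-regular algebras that is valid in all characteristics. It assumes only subexponential growth and lower bounds on two coefficients of $H_A$. It also corrects the tables of \cite{IS} in the characteristics treated there (Section~\ref{more}). For the regular algebras we rely on \cite{ATV}, and we do not tabulate their relations. Nor do we revisit the question, considered in \cite{IS}, of which algebras have a quadratic Gr\"obner basis.

The stratification by quasipotentials is taken from \cite{IS}. So are the recurrence defining admissible pairs, several normal forms, and the Gr\"obner bases used for the fourth power quasipotential. Our main tool is sequences of points, that is, the truncated point modules of \cite{ATV}. Their branching, together with exponential growth, was observed for degenerate Sklyanin algebras by Walton \cite{Wa}; see also Smith \cite{Sm}. The induction in Lemma~\ref{along} is in the spirit of Koszul filtrations \cite{CTV}.

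\subsection{Quasipotentials}

From now on $A=A(V,R)$ is either quadratic with $\dim V=\dim R=3$ or cubic with $\dim V=\dim R=2$. The dimension of $RV\cap VR$ is $\dim A_3-9$ in the first case and $\dim A_4-8$ in the second. We call any non-zero $Q\in RV\cap VR$ a {\it quasipotential}. Let $E_1,E_2\subseteq V$ and $F_1,F_2\subseteq R$ be the smallest subspaces with $Q\in E_1\otimes F_1$ and $Q\in F_2\otimes E_2$, and put $n_j=\dim E_j=\dim F_j$. If $n_1=n_2=\dim V$, then $Q$ is a {\it twisted potential}. For $A\in\Omega\cup\Lambda$ the quasipotential is unique up to a scalar, so all these spaces are preserved by isomorphisms.

\subsection{Main results}

Put $[n]_c=1+c+\dots+c^{n-1}$. A pair $(k,c)\in\K^2$ is {\it admissible} if the sequence
$$
D_0=D_1=1,\qquad D_{n+2}=(1-c)D_{n+1}+(c-k)D_n
$$
has no zero term. Angular brackets denote linear spans. A {\it square} is an element $w^2$ with $w\in V$, possibly zero. A {\it scaling} is a diagonal substitution.

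In the tables, a condition involving $n$ is imposed for all $n\geq1$. The last column lists the substitutions, or the changes of parameters, that account for all isomorphisms within a row. There $\lambda\in\K^*$ and $\nu,\nu'\in\K$ are arbitrary, and unmentioned parameters are fixed. A star means that the opposite algebras are to be added as a separate row.

\begin{theorem}\label{main}
Let $A$ be quadratic with $\dim A_3\geq10$ and $\dim A_4\geq15$, or cubic with $\dim A_4\geq9$ and $\dim A_6\geq16$. The following are equivalent:
\begin{itemize}\itemsep=-2pt
\item[\rm(a)] $A$ has subexponential growth;
\item[\rm(b)] $A\in\Omega\cup\Lambda$;
\item[\rm(c)] $A$ is regular, or is isomorphic to an algebra from the tables below.
\end{itemize}
Every algebra in the tables belongs to $\Omega\cup\Lambda$ and is not regular. Algebras from different rows are not isomorphic.

\medskip\noindent{\bf I.} Quadratic algebras whose quasipotential is not a cube.
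\starttab
I.1&$xy$;\ \ $yz$;\newline $xz+ax^2+bz^2+czx+d_1yx+d_2y^2+d_3zy$&$(ab,c)$ admissible&scalings\\ \hline
I.2$^*$&$xy$;\ \ $xz$;\ \ $g+ux$,\newline where $g\in\sp{y,z}^2$, $u\in\sp{y,z}$&$g$ is not a square,\newline $g+ux$ has rank $2$&substitutions preserving $\K x$ and $\sp{y,z}$\\ \hline
I.3&$xz+cy^2$;\ \ $xy+ax^2+dyx-bcy^2$;\newline $yz+bz^2+ezy-acy^2$&$de\neq0$, $c(d-e)=0$,\newline $(-abc,d)$ admissible&scalings\\ \hline
I.4$^*$&$yz$;\ \ $xy+ayx+by^2$;\ \ $zy+axz+cz^2$&$a\neq0$&$(b,c)\mapsto(b+(1+a)\nu,\lambda c)$\\ \hline
I.5&$xy+yz+az^2$;\ \ $zx+yz+ay^2$;\newline $zy+a(y^2+yz+z^2)$&$(a^2,a)$ admissible&trivial\\ \hline
\stoptab

\noindent{\bf II.} Quadratic algebras with quasipotential $z^3$. The third relation, $z^2$, is omitted. The star in {\rm II.3} applies to $c=0$ only.
\starttab
II.1&$xz+zy$;\newline $xy+ax^2+by^2+cyx+d_1zx+d_2yz+d_3zy$&$(ab,c)$ admissible&$d\mapsto\lambda d+\nu(a,c,1-a)+\nu'(c,b,b-1)$\\ \hline
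II.2$^*$&$xz-y^2$;\ \ $xy+ay^2+bzx$&none&$(a,b)\mapsto\lambda(a,b)$\\ \hline
II.3$^*$&$(y+ax+bz)x+zy$;\ \ $xy+c(y+ax)z$&$a[n+1]_c\neq b[n]_c$&$(a,b)\mapsto\lambda(a,b)$\\ \hline
II.4&$x^2-yz-azy$;\ \ $y^2-xz-a^{-1}zx$&$a\neq0$&$a\mapsto a^{-1}$\\ \hline
II.5&$xy-yz-azx$;\ \ $yx-xz-a^{-1}zy$&$a^2=1$&trivial\\ \hline
II.6&$y^2-uz-zv$;\ \ $yx-uy+(b-c)zv$,\newline where $u=ax+by$, $v=a^{-1}(x-cy)$&$a\neq0$, and $a=-1$ or\newline $(2-a)b=(1-2a)c$&$(b,c)\mapsto\lambda(b,c)+\nu(1-2a,2-a)$\\ \hline
\stoptab

\noindent{\bf III.} Cubic algebras whose quasipotential is not a fourth power.
\starttab
III.1&$xf$;\ \ $fy$,\ \ where $f=xy+ax^2+by^2+cyx$&$(ab,c)$ admissible&$(a,b)\mapsto(\lambda a,\lambda^{-1}b)$\\ \hline
\stoptab

\noindent{\bf IV.} Cubic algebras with quasipotential $y^4$. The second relation, $y^3$, is omitted. The star in {\rm IV.2} applies to $a=0$ only.
\starttab
IV.1&$x^3+xy^2+y^2x+ayxy$&$a\neq0$&trivial\\ \hline
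IV.2$^*$&$x^2y-ayx^2-byxy-cy^2x$&$c+ab[n]_a\neq0$&$(b,c)\mapsto\lambda(b,c)$\\ \hline
IV.3&$x^2y+axyx+a^2yx^2+byxy+c(xy^2+ay^2x)$&$a\neq0$, and $a^2=1$ or\newline $(1+a)b=(1+a^2)c$&$(b,c)\mapsto\lambda(b,c)+\nu(1+a^2,1+a)$\\ \hline
\stoptab
\end{theorem}

\begin{remark}
The vector $(1-2a,2-a)$ in II.6 vanishes exactly when ${\rm char}\,\K=3$ and $a=-1$. The vector $(1+a^2,1+a)$ in IV.3 vanishes exactly when ${\rm char}\,\K=2$ and $a=1$. In these two cases the algebras with $(b,c)\neq0$ form a projective line of isomorphism classes. In all other cases each value of $a$ gives at most two classes. Thus $\Omega$ has an extra one-parameter family in characteristic $3$, and $\Lambda$ has one in characteristic $2$.
\end{remark}

\begin{corollary}\label{koszul}
In every characteristic, $A\in\Omega$ is Koszul if and only if $R$ contains no non-zero square.
\end{corollary}

Since (b) implies (a), we have to show that (a) implies (c), that the listed algebras have the right Hilbert series, and that the isomorphisms are as stated. If $\dim(RV\cap VR)\geq2$, some quasipotential is not a power of an element of $V$. So either there is such a quasipotential, which is the case of Lemma~\ref{twisted} and Parts I and III, or $RV\cap VR$ is spanned by a power, which is the case of Parts II and IV.

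\section{Auxiliary results}

We write $f\sim g$ if $f$ and $g$ are non-zero and proportional. A {\it point} is a non-zero element $p\in V^*$ up to a scalar. Its kernel is $p^\perp\subset V$. We specify points by equations or by their values on the basis. Substituting points into a tensor means contraction, and $p$ {\it kills} $r\in V^2$ if $r(p,\cdot)=0$. Unless stated otherwise, Gr\"obner bases and the diamond lemma \cite{Be} are used with the degree-lexicographic order and $x>y>z$.

The image of the natural map $\partial:R\otimes A\to V\otimes A$ is the kernel of multiplication $V\otimes A\to A$. We call the elements of $\ker\partial$ {\it syzygies} and grade them by total degree. Quasipotentials are syzygies.

\subsection{Chains}

Let $\dim W=2$ and $g\in W^2$. If $g$ is not a square, then
\begin{equation}\label{shape}
g=bu+uw\quad\text{for some basis $b,u$ of $W$ and some $w\in W$.}
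\end{equation}
Indeed, take $u$ vanishing at a point $p$ with $g(p,p)=0$. Then $g$ either has this form or is a product of two independent elements. By (\ref{shape}), $A(W,\K g)$ has Hilbert series $(1-t)^{-2}$. A {\it chain} for $g$ is a sequence of points of $W^*$ with $g(p_i,p_{i+1})=0$.

\begin{lemma}\label{chain}
Let $x,y$ be a basis of $W$. There is no chain from $(1,0)$ to $(0,1)$ if and only if $g\sim xy+ax^2+by^2+cyx$ with $(ab,c)$ admissible. In this case $g$ is not a square, and $B=A(W,\K g)$ satisfies $H_{B/yB}=H_{B/Bx}=(1-t)^{-1}$ and $B_n\subset yB+Bx$ for $n\geq1$.
\end{lemma}

\begin{proof}
If $xy$ does not occur in $g$, the two points form a chain. Otherwise normalize $g$ as stated and let $S=\left(\begin{smallmatrix}1&b\\-a&-c\end{smallmatrix}\right)$. The point after $p$ in a chain is $Sp$ if $Sp\neq0$, and is arbitrary if $Sp=0$. The first coordinate of $S^n(1,0)$ is $D_n$, which proves the equivalence. If $g=w^2$, there is a chain through $\{w=0\}$. If there is no chain, then the chains starting at $(1,0)$ and the chains ending at $(0,1)$ are unique in each length. They span the duals of the components of $B/yB$ and $B/Bx$, respectively, and the remaining claims follow.
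\end{proof}

\subsection{Paths and growth}

Let $A$ be quadratic. We write $p\to q$ if $R(p,q)=0$, and say that $q$ is a {\it successor} of $p$ and $p$ is a {\it predecessor} of $q$. A {\it path} is a sequence $p_0\to p_1\to\cdots$. A point has a successor exactly when it kills a non-zero relation. We call $p$ a {\it fork} if $\dim R(p,\cdot)\leq1$, and a {\it merge} if $\dim R(\cdot,p)\leq1$.

\begin{lemma}\label{growth}
Let $A$ be quadratic of subexponential growth, and let $p_0\to\dots\to p_n$, $n\geq0$, be a path from a merge to a fork. Then all $p_i$ are equal to one point $p$. Moreover $R(p,\cdot)=\K u$ and $R(\cdot,p)=\K v$, where $u,v$ is a basis of $p^\perp$ and $R\cap(uV+Vv)=0$.
\end{lemma}

\begin{proof}
Choose non-zero $u,v$ with $R(p_n,\cdot)\subseteq\K u$ and $R(\cdot,p_0)\subseteq\K v$. Choose a non-zero $\phi_1\in V^*$ vanishing on $u$ and $v$. Choose a non-zero $\phi_2\in V^*\otimes V^*$ vanishing on $R+uV+Vv$, which has dimension at most $8$. Put $\pi=p_0\otimes\dots\otimes p_n$. Every tensor product of copies of $\pi\phi_1$ and $\pi\phi_2$ vanishes on the ideal of relations. If $\pi\phi_1\pi\phi_2$ and $\pi\phi_2\pi\phi_1$ were independent, we would have $\dim A_{(2n+5)m}\geq2^m$ for all $m$. Hence $\phi_1\pi\phi_2\sim\phi_2\pi\phi_1$. Comparing factors from left to right gives $\phi_2\sim\phi_1\otimes p_0$ and $p_0=\dots=p_n=\phi_1$. This holds for all the choices made, so $\phi_1$ and $\phi_2$ are unique up to scalars, and the lemma follows.
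\end{proof}

\begin{lemma}\label{plane}
If $A$ is quadratic of subexponential growth, then $\dim(R\cap M^2)\leq1$ for every two-dimensional $M\subset V$.
\end{lemma}

\begin{proof}
Otherwise the point $p$ with $p^\perp=M$ is a fork and a merge. With $u,v$ as in Lemma~\ref{growth}, the three-dimensional space $uM+Mv$ meets $R\cap M^2$, which contradicts that lemma.
\end{proof}

For a cubic algebra, a {\it closed path} is a sequence of points $p_1,\dots,p_n$, $n\geq2$, such that $R(p_i,p_{i+1},p_{i+2})=0$ for all $i$, and $R(\cdot,p_1,p_2)=R(p_{n-1},p_n,\cdot)=0$.

\begin{lemma}\label{growth3}
Let $A$ be cubic of subexponential growth. For a closed path put $W=R(p_n,\cdot,\cdot)+R(\cdot,\cdot,p_1)\subseteq V^2$.
\begin{itemize}\itemsep=-2pt
\item[\rm(1)] $\dim W\geq3$. If $\dim W=3$, then $p_{i+2}=p_i$ for all $i$ and $(p_1,p_2)=(p_{n-1},p_n)$.
\item[\rm(2)] If $R(p_n,q,p_1)=0$ for some point $q$, then all $p_i$ are equal.
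\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi=p_1\otimes\dots\otimes p_n$. Let $\phi$ be a non-zero functional on $V^2$ vanishing on $W$, or let $\phi=q$. All tensor products of copies of $\pi$ and $\pi\phi$ vanish on the ideal of relations. As before, this forces $\pi\phi\sim\phi\pi$, and both claims follow by comparing factors.
\end{proof}

\subsection{Hilbert series along a path}

\begin{lemma}\label{along}
Let $A$ be quadratic and let $p_0\to p_1\to\cdots$ be an infinite path without forks. Let $r_i$ span the space of relations killed by $p_i$, and let $Z_i$ be the kernel of multiplication $p_i^\perp\otimes A\to A$. Then $A/p_0^\perp A$ has Hilbert series $(1-t)^{-1}$. Furthermore, $Z_0=r_0A$ in each of the following cases:
\begin{itemize}\itemsep=-2pt
\item[\rm(1)] some quasipotential satisfies $Q(p_i,\cdot,\cdot)\neq0$ for all $i$;
\item[\rm(2)] $z^2\in R$, $z(p_i)=0$ exactly for odd $i$, and some syzygy $\eta$ of degree $4$ lies outside $r_i\otimes A+z^2\otimes zA$ for every even $i$.
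\end{itemize}
If $Z_0=r_0A$ and $r_0=bu+uw$, where $b,u$ is a basis of $p_0^\perp$ and $w\in V$, then left multiplication by $u$ is injective and $A\in\Omega$.
\end{lemma}

\begin{proof}
We have $R(p_i,\cdot)=p_{i+1}^\perp$. So the positive part of $A/p_i^\perp A$ is a shift of $A/p_{i+1}^\perp A$, which gives the first claim.

Contraction of the first letter with $p_i$ maps $R\otimes A$ onto $p_{i+1}^\perp\otimes A$, with kernel $r_i\otimes A$. An element $\sigma$ is mapped into $Z_{i+1}$ exactly when $\partial\sigma\in p_i^\perp\otimes A$, and these $\partial\sigma$ exhaust $Z_i$. So we get a surjection of right modules
$$
Z_{i+1}\to\overline Z_i:=Z_i/r_iA
$$
which raises degrees by one and annihilates the contraction of every syzygy.

If $Q(p_i,\cdot,\cdot)\neq0$, it is proportional to $r_{i+1}$, and the surjection factors through $\overline Z_{i+1}$. In case (1) this holds for all $i$, and all $\overline Z_i$ vanish by induction on the degree.

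In case (2) it holds for even $i$, with $Q=z^3$. Let $d$ be the least degree in which $\overline Z_i\neq0$ for some even $i$. In degrees below $d$, the module $\overline Z_{i+1}$ is generated by the image of $r_{i+2}$, which spans its component of degree $3$. By the assumption on $\eta$, the contraction of $\eta$ with $p_i$ is a non-zero element of this component. It is mapped to zero in $\overline Z_i$. Hence $\overline Z_i$ vanishes in degree $d$, a contradiction.

Finally, let $us=0$. Then $u\otimes s=r_0s'=b\otimes us'+u\otimes ws'$ for some $s'$. So $us'=0$, and induction on the degree gives $s'=0$ and $s=0$. Therefore $r_0A$ is free, and the exact sequence $0\to r_0A\to p_0^\perp\otimes A\to A\to A/p_0^\perp A\to0$ gives $(1-t)^2H_A=(1-t)^{-1}$.
\end{proof}

\subsection{Twisted potentials}

In our terms, \cite[Theorem 1]{ATV} says the following. The algebra $A$ is regular if and only if it has a twisted potential and, in addition, it has no forks (quadratic case) or no points $p,q$ with $R(p,q,\cdot)=0$ (cubic case).

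\begin{lemma}\label{twisted}
If $A$ has subexponential growth and a quasipotential with $\max(n_1,n_2)=\dim V$, then $A$ is regular.
\end{lemma}

\begin{proof}
Let, say, $n_1=\dim V$. We first repeat the argument of \cite[Lemma 1.10]{IS}. We have $F_2\subseteq F_1=R$. So if the last $j$ letters of $Q$ lie in $E_2$, then the same holds for $F_1$ and $F_2$, and hence for the last $j+1$ letters of $Q$. Thus $E_1\subseteq E_2$ and $F_1=F_2=R$.

Let $A$ be quadratic with a fork $p$. Both $\dim R(p,\cdot)$ and $\dim R(\cdot,p)$ equal the rank of $Q(\cdot,p,\cdot)$, so $p$ is a merge. But $Q(p,\cdot,\cdot)$ is a non-zero element of $R\cap R(p,\cdot)V$, contrary to Lemma~\ref{growth}.

Let $A$ be cubic with $R(p,q,\cdot)=0$. Then $Q(\cdot,p,q,\cdot)=0$, so $p,q$ is a closed path. Also $Q(p,q,\cdot,\cdot)=Q(\cdot,\cdot,p,q)=0$. So $R(q,\cdot,\cdot)$ and $R(\cdot,\cdot,p)$ have dimension at most one, contrary to Lemma~\ref{growth3}.
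\end{proof}

\section{Proof of Part I of Theorem~\ref{main}}

Let $A$ be quadratic of subexponential growth, with a quasipotential $Q$ that is not a cube and has $n_1,n_2\leq2$. In each case below we derive the relations and the conditions, and then show from these alone that $A\in\Omega$. The cases are distinguished by invariants of $Q$.

\subsection{Case $n_1=n_2=1$}

Here $Q=xyz$, and $x,y,z$ is a basis by Lemma~\ref{plane}. So $R=\sp{xy,yz,f}$. Let $g\in\sp{x,z}^2$ be obtained from $f$ by setting $y=0$. The point $(1,0,0)$ is a merge, $(0,0,1)$ is a fork, and the chains for $g$ are paths on the line $y=0$. By Lemmas~\ref{growth} and~\ref{chain}, $A$ is in row I.1.

Conversely, for an algebra in I.1 the chain starting at $(1,0,0)$ has $x(p_i)\neq0$ and $R(p_i,\cdot)=\sp{y,g(p_i,\cdot)}$. Lemma~\ref{along}(1) applies with $r_0=yz$. Since $Q$ determines $x,y,z$ up to scalars, isomorphisms are scalings.

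\subsection{Case $\{n_1,n_2\}=\{1,2\}$}

Up to passing to the opposite algebra, $Q=xf$ with $f$ of rank $2$, and $F_2=xM$, where $f\in MV$. By Lemma~\ref{plane}, $x\notin M$. Thus $f=g+ux$ with $g\in M^2$ and $u\in M$. The quotient $A/(x)=A(M,\K g)$ has subexponential growth, so $g$ is not a square. This is row I.2, and isomorphisms preserve $\K x$ and $M$.

Conversely, by (\ref{shape}) we may take $g=yz+zw$ with $w\in M$. Among words of equal degree, declare those with fewer letters $x$ to be larger, and break ties lexicographically. The leading monomials are $xy$, $xz$, $yz$, and the only overlap resolves since $xf\in xMV$. So $A\in\Omega$.

\subsection{Case $n_1=n_2=2$, $E_1\neq E_2$}

If $F_1=F_2$, then $F_2\subseteq E_1V\cap VE_2$ forces $F_2\subseteq E_1^2$, contrary to Lemma~\ref{plane}. So $R=F_1+F_2$ and $F_1\cap F_2=\K f$. Let $P,P'$ be the points with kernels $E_1,E_2$. Then $P$ is a fork and $P'$ is a merge. The point $P'$ is not a fork, since otherwise the relation $Q(P',\cdot,\cdot)\neq0$ would contradict Lemma~\ref{growth}. Thus no path leads from $P'$ to a fork.

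Let $y$ span $E_1\cap E_2$. Write $Q=\sum e_im_{ij}e_j'$ with bases $e_1,e_2$ of $E_1$ and $e_1',e_2'$ of $E_2$, chosen so that
\begin{equation}\label{eqf}
f=m_{11}e_1'+m_{12}e_2'=e_1m_{11}+e_2m_{21}.
\end{equation}
As $f\in E_1E_2$, we have $m_{11}=cy$, $m_{12}\in E_1$ and $m_{21}\in E_2$. We are free to add multiples of $e_2$ to $e_1$, and of $e_2'$ to $e_1'$. Put $w=m_{22}$.

{\bf Case 1:} $e_2=x$ and $e_2'=z$ lie outside $\K y$. Take $e_1=y$ and $e_1'=\mu y$. Then (\ref{eqf}) gives $c(\mu-1)=0$, $m_{12}=\kappa x$ and $m_{21}=\kappa z$. If $\kappa=0$, then $xwz$ is a second quasipotential, which is impossible by the case $n_1=n_2=1$. So we scale $\kappa$ to $1$. With $w=\alpha x+\beta y+\gamma z$ we get $f=xz+cy^2$ and
$$
F_1=\sp{f,\ \mu zy+wz}=\sp{f,h},\qquad F_2=\sp{f,\ yx+xw}=\sp{f,g},
$$
where $g=yx+\alpha x^2+\beta xy-c\gamma y^2$ and $h=\mu zy+\beta yz+\gamma z^2-c\alpha y^2$.

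Suppose that $x(p)\neq0$ and that $p$ kills a non-zero element of $F_1$, as $P'=(1,0,0)$ does. If $p$ kills $g$, it is a fork, since $g\notin F_1$. Otherwise $g(p,\cdot)$ and $f(p,\cdot)$ are independent, so $p$ has exactly one successor $q$. It differs from $P$, satisfies $g(p,q)=0$, and kills the non-zero element $Q(p,\cdot,\cdot)$ of $F_1$. If $x(q)=0$, the last fact gives $w(q)=0$, and then $q\to P$.

Consequently, a chain for $g$ from $(1,0)$ to $(0,1)$ yields a path from $P'$ to a fork. So there is no such chain. In particular $\beta\neq0$, and dividing $g$ and $h$ by $\beta$ gives row I.3.

Conversely, for an algebra in I.3 the same argument produces an infinite path from $P'$ without forks and with $x(p_i)\neq0$. Here $r_0=h$. It is not a square, since that would require $d=e=1=-abc$, and then $D_2=0$. So Lemma~\ref{along}(1) and (\ref{shape}) give $A\in\Omega$. An isomorphism preserves $E_1$, $E_2$ and $\K f$, so it is a scaling.

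{\bf Case 2:} exactly one of $e_2,e_2'$ lies in $\K y$. Up to passing to the opposite algebra, $e_1=x$, $e_2=y$, $e_1'=\mu y$ and $e_2'=z$. Now (\ref{eqf}) gives $c=0$ and $f\sim yz$. After scaling, $R=\sp{yz,\ zy+wz,\ xy+yw}$. The coefficient $a$ of $x$ in $w$ is non-zero by Lemma~\ref{plane}. This is row I.4.

Conversely, Lemma~\ref{along}(1) applies to the constant path at $P'$, with $r_0=yz$. Isomorphisms scale $y$ and $z$ and send $x$ into $\sp{x,y}$, which gives the stated action. Row I.4, its opposite and row I.3 are distinguished by whether $f$ lies in $E_2^2$, in $E_1^2$, or in neither.

{\bf Case 3:} $e_2=e_2'=y$. With $e_1=x$ and $e_1'=z$, (\ref{eqf}) gives $m_{12}=cx+\kappa y$ and $m_{21}=cz+\kappa y$. Then $R$ is spanned by $f=c(xy+yz)+\kappa y^2$, $m_{21}z+wy$ and $xm_{12}+yw$. So $P'\to P$, which is impossible.

\subsection{Case $n_1=n_2=2$, $E_1=E_2$}

Put $E=E_1$. The point $P$ with kernel $E$ is a fork and a merge. By Lemma~\ref{growth}, $R(P,\cdot)=\K y$ and $R(\cdot,P)=\K z$ for a basis $y,z$ of $E$. Hence $Q(\cdot,P,\cdot)\in\K zy$, and it is non-zero by Lemma~\ref{plane}. The same lemma lets us choose $x$ and scale $z$ so that
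$$
Q=z(xy+g_1)+yh=(zx+g_2)y+hz,\qquad g_1,g_2,h\in E^2,\quad h\neq0.
$$
By Lemma~\ref{growth}, $zy$ occurs in $h$, and we normalize its coefficient to $1$. Comparing the words that begin with $y$ and end with $z$ gives $h=zy+a(y^2+yz+z^2)$. The rest of the identity reads $z(g_1-yz-az^2)=(g_2-yz-ay^2)y$. Both sides equal $zey$ for some $e\in E$, which we absorb into $x$. This gives the relations of I.5. The parameter $a$ is an invariant, since $\K y$, $\K z$ and $\K h$ are.

The point $p_0=(1,0,1)$ is a successor of $P$ and kills
$$
r_0=(xy+yz+az^2)-h=(x-z)y+y((1-a)z-ay).
$$
Suppose that $z(p)\neq0$ and that $p$ kills a relation outside $\K h$. If $p$ kills $h$, it is a fork. Otherwise it has a unique successor $q$. This $q$ differs from $P$, satisfies $h(p,q)=0$, and kills $Q(p,\cdot,\cdot)\notin\K h$. If $z(q)=0$, then $q\to P$. So a chain for $h$ from $\{y=0\}$ to $\{z=0\}$ yields a non-constant path from $P$ to a fork. Hence $(a^2,a)$ is admissible. Conversely, if it is admissible, the path from $p_0$ is infinite, has no forks and avoids $P$, and Lemma~\ref{along}(1) gives $A\in\Omega$.

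\section{Proof of Part II of Theorem~\ref{main}}

Let $A$ be quadratic of subexponential growth with $RV\cap VR=\K z^3$ and $\dim A_4\geq15$. As before, the proofs that the listed algebras belong to $\Omega$ use only their relations. By Lemma~\ref{plane}, $R\cap zV=R\cap Vz=\K z^2$. Let $L$ be the line $z=0$. Put $U=V/\K z$ and $\overline R=R/\K z^2$, and let $R_0$ be the image of $R$ in $U^2$.

\subsection{Case $\dim R_0\leq1$}

There is a relation $xz+zy$ outside $\K z^2$, and $x,y,z$ is a basis by Lemma~\ref{plane}. The third relation is $g$ plus terms containing $z$, where $g\in\sp{x,y}^2$. The point $(1,0,0)$ is a merge, $(0,1,0)$ is a fork, and the chains for $g$ are paths in $L$. So $A$ is in row II.1. Isomorphisms have the form $x\to\mu x+\nu z$, $y\to\mu y+\nu'z$, $z\to\mu'z$, which gives the stated action.

Conversely, let $A$ be in II.1. Then $zsz=0$ for all $s\in A$, by induction on $\deg s$. Indeed, by Lemma~\ref{chain} an element of positive degree lies in $yA+Ax+AzA$, and $zy=-xz$.

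Write $g=bu+uw$ as in (\ref{shape}). We may assume $u\not\sim x$. If $g$ has rank one, take $w=0$; then $u\not\sim x$ because $xy$ occurs in $g$. If $g$ has rank two and $u\sim x$, pass to the opposite algebra, which is in the same row with $x$ and $y$ interchanged. For the order $b>u>z$, our relations have the leading monomials $bu$ and $bz$. Add to them all monomials $zsz$. Every ambiguity involves two letters $z$, and no reduction lowers the degree in $z$, so all ambiguities resolve. The normal words are $u^ib^j$ and $u^izu^jb^k$. Hence $H_A=(1-t)^{-2}+t(1-t)^{-3}=(1-t)^{-3}$.

\subsection{Case $R_0=Uy$ or $R_0=yU$}

Up to passing to the opposite algebra, $R_0=Uy$. The point $P=\{y=z=0\}$ is a successor of every point of $L$, so $R(\cdot,P)\subseteq\K z$. It is a merge, and by Lemma~\ref{growth} it is not a fork, because $z^2\in R$. So $R(P,\cdot)=\sp{y,z}$, and the relations can be written as
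$$
z^2=0,\qquad xz=\alpha+\alpha'zx,\qquad xy=\beta+\beta'zx,\qquad\alpha,\beta\in\sp{y,z}^2,\quad\alpha',\beta'\in\K.
$$
Since $\dim R_0=2$, $y^2$ occurs in $\alpha$. Scaling $x$ and adding a multiple of $y$ to it, we get $\alpha=y^2+czy$. The overlap $xz^2$ yields $g=y^2z+czyz+\alpha'zy^2$, and the overlap $y^2z^2$ resolves. The words avoiding $z^2,xy,xz,y^2z$ are $z^\epsilon(yz)^iy^jx^k$ with $\epsilon\leq1$, and their generating function is $(1-t)^{-3}$. So $\dim A_4\geq15$ exactly when $xg$ reduces to zero, and then $A\in\Omega$.

The coefficient of $y^4$ in the reduction of $xg$ is $\alpha'$, so $\alpha'=0$. Replacing $y$ by $y-cz$ and adjusting $x$, we now get $c=0$. Then $xg$ reduces to $yzyz$ times the coefficient of $yz$ in $\beta$, so this coefficient is zero. Finally, $x\to x+\nu z$ removes $zy$ from $\beta$. This is row II.2. An isomorphism preserves $\sp{z^2,xz-y^2}$ and cannot introduce $zy$ into the last relation, so it is a scaling.

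\subsection{The remaining cases}

From now on $\dim R_0=2$, and $R_0$ has neither of the forms $Uy$, $yU$. Let $C^+$ be the set of points with a predecessor in $L$, and $C^-$ the set of points with a successor in $L$. Each is the zero set of the determinant of a $2\times2$ matrix of linear forms. By our assumption neither contains $L$. In particular, a generic point of $L$ is not a fork. Since $z^2\in R$, a point outside $L\cup C^-$ has no successor.

Let $\Sigma^+$ be the closure of the set of successors of generic points of $L$. Consider the map $U^*\otimes\overline R\to V$, $p\otimes r\mapsto r(p,\cdot)$. There are three possibilities.
\begin{itemize}\itemsep=-2pt
\item The map is not onto. Then $\Sigma^+$ is a point outside $L$, and $C^+$ is a union of lines through it.
\item The map is onto, and its kernel is spanned by a tensor $P\otimes r$. Then $r=uv+zl$ with $u(P)=0$, and up to a scalar this is the only element of $\overline R$ of such a form. We have $R(P,\cdot)=\K v_1$ with $v_1\not\sim v$. The set $\Sigma^+$ is the line $v=0$, and $C^+=\{v=0\}\cup\{v_1=0\}$.
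\item The map is onto, and its kernel is spanned by a tensor of rank $2$. Then $\Sigma^+=C^+$ is a smooth conic, and taking successors maps $L$ isomorphically onto it.
\end{itemize}
We define $\Sigma^-$ in the same way, using predecessors.

\begin{lemma}\label{common}
If $R$ contains $ux+zl$ and $xy+mz$ with $u,x,y\notin\K z$, then $A$ is in row {\rm II.3} or its opposite. The assertions of Theorem~\ref{main} about this row hold.
\end{lemma}

\begin{proof}
If exactly one of $u,y$ lies in $\sp{x,z}$, then $R_0$ is $xU$ or $Ux$. If both do, the two relations are proportional modulo $z^2$, and so lie in $\sp{x,z}^2$, contrary to Lemma~\ref{plane}. Hence neither does. Adding multiples of $z$ to $u$ and $y$, we bring the relations to the form $ux+c'zy$, $xy+cuz$. Here $(c,c')\neq0$, as $uxy$ is not a quasipotential. Passing to the opposite algebra if $c'=0$, and scaling, we get $c'=1$ and $u=y+ax+bz$. The relations determine $u,x,y,z$ up to scalars, which gives the stated isomorphisms. The pair $(\Sigma^+,\Sigma^-)$ consists of two lines if $c\neq0$, and of a point and a line if $c=0$.

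Put $\sigma_n=a[n+1]_c-b[n]_c$, so that $\sigma_0=a$ and $\sigma_{n+1}=c\sigma_n+a-b$. The points $\ell_n=(1,\sigma_n-a,0)$ and $k_n=(0,-c\sigma_n,1)$ form a path $\ell_0\to k_0\to\ell_1\to k_1\to\cdots$. The point $\ell_0$ is a merge, no $k_n$ is a fork, and $\ell_n$ is a fork exactly when $\sigma_n=0$. By Lemma~\ref{growth}, $\sigma_n\neq0$ for $n\geq1$.

Conversely, assume this condition and consider the path starting at $k_0$. The relation killed by $k_n$ is $xy+cuz$ modulo $z^2$. For $n=0$ it is $xy'+cy'z$, where $y'=y+caz$. In $A$ we have $xyz=0$ and $cu^2z=-uxy=zy^2$. If $c=0$, take $\eta=z^2\otimes y^2$. If $c\neq0$, then $y^2z\equiv uyz\equiv u^2z\equiv0$ modulo $zA$. So $y^2z=zs$ for some $s$, and we take $\eta=(ux+zy)\otimes yz-z^2\otimes s$. In both cases $\eta$ is a syzygy as required in Lemma~\ref{along}(2). Thus $A\in\Omega$.
\end{proof}

\begin{lemma}\label{point}
If $\Sigma^+$ is a point with a successor, then Lemma~\ref{common} applies.
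\end{lemma}

\begin{proof}
Call the point $P$. It is a merge, and $E=P^\perp$ is a complement to $\K z$. Identify $U$ with $E$. By the hypothesis and Lemma~\ref{plane}, $R=\sp{z^2,\ r_1,\ r_2+zl}$, where $R_0=\sp{r_1,r_2}\subset E^2$ and $0\neq l\in E$. The point $p=\{l=z=0\}$ satisfies $P\to p\to P$, so it is not a fork. Therefore $R_0=\{e\xi+l\,T\xi:\xi\in E\}$ for a basis $e,l$ of $E$ and an operator $T$. The operator is not scalar, because $R_0$ is not of the form $yU$.

By Lemma~\ref{along}, $H_{A/EA}=(1-t)^{-1}$. So $\dim A_4\leq\sum_{i\leq4}\dim B_i$, where $B$ is the subalgebra generated by $E$. As $r_1$ is not a square, $\dim A_4\geq15$ forces $B$ to agree with $A(E,\K r_1)$ up to degree $4$. In $A$ we have $zR_0=0$, hence $ze\xi=r_2T\xi$. It follows that
$$
r_2\cdot(T\otimes1)r_1=zer_1=0\quad\text{in }A(E,\K r_1).
$$
If $r_1$ had rank $2$, this algebra would be a domain. Then $(T\otimes1)r_1\in\K r_1$, and $T$ would be scalar. So $r_1=xy$ for a basis $x,y$ of $E$. Setting $x=0$ in the identity shows that either $y^2$ does not occur in $r_2$, or $Tx\in\K x$. In both cases $R_0$ contains a non-zero element $ux$.
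\end{proof}

\begin{lemma}\label{conic}
If $\Sigma^+=\Sigma^-$ is a smooth conic $C$, then $A$ is in one of the rows {\rm II.4--II.6}. The assertions of Theorem~\ref{main} about these rows hold.
\end{lemma}

\begin{proof}
Identify $V$ with the quadratic forms in coordinates $s,t$ on $C$. The graph of the isomorphism $L\to C$ has an equation $l_1\otimes s+l_2\otimes t$, where $l_1,l_2$ is a basis of $U$. Modulo $zV$, the space $R$ is spanned by the products of this equation with $s$ and $t$. In the same way, $R$ modulo $Vz$ comes from an equation $s\otimes l_1'+t\otimes l_2'$. The two must give the same $R_0$, and together they determine $R$. Isomorphisms of algebras are induced by the automorphisms of $C$ preserving $\K z$.

If $L$ is a secant, take $(x,y,z)=(s^2,t^2,st)$. Then $R_0=\sp{l_1x,l_2y}=\sp{xl_1',yl_2'}$. So either $l_1\sim l_1'\sim x$ and $l_2\sim l_2'\sim y$, or the same holds with $x,y$ interchanged. Scaling $s$, we obtain the relations of II.4 or II.5, with some $a\neq0$. The only further freedom is to interchange $s$ and $t$, which inverts $a$.

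If $L$ is a tangent, take $(x,y,z)=(s^2,st,t^2)$. Then $R_0=\sp{l_1y,\ l_1x+l_2y}=\sp{yl_1',\ xl_1'+yl_2'}$. Comparing the elements of rank one, we may take $l_1=l_1'=y$. Then $l_2=-(ax+by)$ and $l_2'=-a^{-1}(x-cy)$ with $a\neq0$. These are the relations of II.6. In the coordinates $\xi=x/y$ on $L$ and $\zeta=s/t$ on $C$, the two isomorphisms are $\zeta=a\xi+b$ and $\xi=a\zeta+c$. The automorphism $\zeta\mapsto\lambda\zeta+\nu$ acts on $L$ by $\xi\mapsto\lambda\xi+2\nu$. This gives the stated action on $(b,c)$.

Let $r_1,r_2$ be the relations in the order of the table. Let $\equiv$ mean equality in $A/zA$, and identify $U$ with $\sp{x,y}$. In each case we exhibit a non-zero tensor $g\in UzU$ with $U^2z\subseteq\K g+zA$. We also exhibit $\sigma\in R\otimes A_2$ with $\partial\sigma=z\otimes\omega$.

{\it Row II.4.} We have $x^2z\equiv y^2z\equiv0$. The elements $xr_1-r_1x$ and $yr_2-r_2y$ give $xyz\equiv g=yzx-axzy$ and $yxz\equiv-a^{-1}g$. For $\sigma=r_1\otimes xz+r_2\otimes ayz$ we get $\omega=-ayxz-xyz\equiv0$.

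{\it Row II.5.} We have $xyz\equiv yxz\equiv0$. The elements $r_1x-xr_2$ and $r_2y-yr_1$ give $x^2z\equiv g=yzx-a^{-1}xzy$ and $y^2z\equiv-ag$. For $\sigma=r_1\otimes xz+r_2\otimes a^{-1}yz$ we get $\omega=-ax^2z-a^{-2}y^2z\equiv(a^{-1}-a)g$.

{\it Row II.6.} We have $y^2z\equiv0$. The element $yr_1-r_1y$ gives $yuz\equiv g=uzy-yzv$. Next, $r_2z$ gives $uyz\equiv yxz\equiv a^{-1}g$. Since $yuy\equiv auy^2+buzy$ and $y^2=uz+zv$, the element $yr_2-r_1x$ gives $u^2z\equiv a^{-1}(c-b)g$. Take $\sigma=r_2\otimes yz-r_1\otimes vz$. The identities $y^2z=zvz$ and $xyz=yvz$ give $\omega=v^2z+(b-c)vyz$. Substituting $v=a^{-2}(u-(b+ac)y)$, we find
$$
\omega\equiv a^{-5}(a+1)\bigl((1-2a)c-(2-a)b\bigr)g.
$$

So $\omega\equiv\kappa g$ in all cases, and $\kappa=0$ is precisely the condition in the table.

Suppose $\kappa\neq0$. Then $zg=0$, because $z\omega=0$. The inclusion $U^2z\subseteq UzU+zA$ shows that the ideal $(z)$ equals $zA+UzA$. The components of $A/(z)$ have dimension at most $2$, and $\dim(A/zA)_2=4$. Using the relation $gz\equiv0$, we get $\dim(A/zA)_4\leq2+8-1$. Using $zg=0$, we get $\dim zA_3\leq2+4-1$. So $\dim A_4\leq14$, a contradiction.

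Suppose $\kappa=0$. Adding an element of $z^2\otimes A$ to $\sigma$, we get a syzygy $\eta$. Its image in $\overline R\otimes A_2$ has rank $2$. The path starting at any $q\in C\setminus L$ alternates between $C\setminus L$ and $L\setminus C$ and has no forks. By Lemma~\ref{along}(2), the kernel of $q^\perp\otimes A\to A$ is $r_qA$, where $r_q$ is the relation killed by $q$.

We show by induction on $d$ that left multiplication by a generic element of $V$ is injective on $A_d$. This is clear for $d=0$. Let $f$ be generic, and so injective on $A_{d-1}$. The line $f=0$ contains a point $q'\in C\setminus L$. Take a non-zero relation $r$ with $r(\cdot,q')=0$. It is not a multiple of $z^2$, so it has rank $2$, and we can write $r=e_1f_1+e_2f$. The point $q=\{e_1=e_2=0\}$ kills $r$, so $q\in C\setminus L$ and $r=r_q$. If $e_1s=0$ with $s\in A_d$, then $e_1\otimes s=rs'$, so $fs'=0$ and $s=0$. Injectivity is an open condition, so the induction is complete. Moreover $s'\mapsto rs'$ is injective on $A_{d-1}$. Hence $\dim A_{d+1}-2\dim A_d+\dim A_{d-1}=\dim(A/q^\perp A)_{d+1}=1$ for all $d$, and $A\in\Omega$.
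\end{proof}

The rows of Part II are distinguished by the form of $R_0$, by the dimensions and degrees of $\Sigma^\pm$, and by whether $L$ is tangent to the conic. It remains to exclude all other algebras.

\begin{lemma}
One of Lemmas~\ref{common}--\ref{conic} applies to $A$ or to its opposite.
\end{lemma}

\begin{proof}
Assume the contrary. The space $A_4$ is the cokernel of $V\otimes R\otimes V\to A_2\otimes A_2$, so the kernel of this map has dimension at least $6$. It meets $Vz^2V$ in the five-dimensional space $z^3V+Vz^3$. Let $\mathcal S$ be the image of the kernel in $V\otimes\overline R\otimes V$. Then $\mathcal S\neq0$, and $\mathcal S$ consists of the elements whose lifts are mapped into $Vz\otimes zV\subset A_2\otimes A_2$.

Let $H^\pm\subset V$ be the space of linear forms vanishing on $\Sigma^\pm$. We claim:
\begin{equation}\label{die}
\begin{array}{l}
\text{if a generic point of $\Sigma^+$ has no successor, then $\mathcal S\subseteq H^-\otimes\overline R\otimes V$;}\\
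\text{if a generic point of $\Sigma^-$ has no predecessor, then $\mathcal S\subseteq V\otimes\overline R\otimes H^+$.}
\end{array}
\end{equation}
By symmetry it suffices to prove the first claim. Take $p\to p'\to p''$ with $p'\in L$ generic. An element $\theta$ of the kernel lies in $RV^2+V^2R$, so $\theta(p,p',\cdot,\cdot)$ is a relation. It is killed by $p''$, which has no successor, so it is zero. Contraction with $p'$ is injective on $\overline R$. Hence the image of $\theta$ in $\mathcal S$ is annihilated by $p$, as required.

{\bf Case 1:} both hypotheses in (\ref{die}) hold. Then $\mathcal S\subseteq H^-\otimes\overline R\otimes H^+$, so neither of $\Sigma^\pm$ is a conic. We first find $v'\otimes\rho\otimes v\in\mathcal S\setminus\{0\}$ such that $R$ contains
$$
r'=uv+zl\quad\text{and}\quad r''=v'w+mz\qquad(u,v,v',w\notin\K z).
$$
If $\Sigma^+$ is a line, then $H^+=\K v$ with such a $v$. Suppose that $\Sigma^+$ is a point, and identify $U$ with $E=H^+$. Then $R=\K z^2\oplus(R\cap VE)$. As the point has no successor, $E^2$ embeds in $A_2$, and $R_0\subset E^2$ is mapped onto $zV$. Write $R_0=\{e_1\xi+e_2T\xi:\xi\in E\}$ with $T$ not scalar. Applied to the last letter, $T$ preserves $R_0$, and therefore preserves $\mathcal S$. Each eigenvector $v$ of $T$ gives a relation $r'$. The same applies to $\Sigma^-$ and the first letter, and a common eigenvector in $\mathcal S$ has the required form.

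Let $\alpha,\beta:V\to A_2$ be left multiplication by $v'$ and right multiplication by $v$. Since $R_0$ is neither $v'U$ nor $Uv$, we have $\alpha^{-1}(Vz)=\sp{w,z}$ and $\beta^{-1}(zV)=\sp{u,z}$. Therefore
$$
\rho\in\sp{w,z}\otimes\sp{u,z}+\ker\alpha\otimes V+V\otimes\ker\beta.
$$
If $\ker\alpha\neq0$, we choose $w$ to span it, so that $m=0$. Likewise, if $\ker\beta\neq0$, we choose $u$ to span it.

Suppose both kernels are zero. Then $\rho=w_1u_1$ modulo $z^2$, with $w_1,u_1\in V$. It is independent of $r'$, since $\ker\beta=0$. So $\Sigma^+$ is the point $u_1=v=0$, and $R\subset VE+\K z^2$. Choosing $w\in E$ in $r''$ gives $v'w\in R$, a contradiction.

By symmetry we may thus assume $v'w\in R$, and we rename this relation $xy$. By Lemma~\ref{plane}, $x,y,z$ is a basis.

Suppose $\ker\beta=0$. Then $\rho=ys+czu$ modulo $z^2$, and $R=\sp{z^2,xy,\rho}$. Here $s\notin\K y$, as $R_0\neq Uy$. Modulo $zV$, the relation $r'$ is a combination of $xy$ and $ys$ of rank one. It is not a multiple of $xy$, since $\ker\beta=0$. Hence $u\in\sp{y,z}$. Then $P=(1,0,0)$ has $R(P,\cdot)\subseteq\K y$ and $R(\cdot,P)\subseteq\K y$, contrary to Lemma~\ref{growth}.

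Suppose $uv\in R$, so that $\rho\in yV+Vu$ modulo $z^2$. If $uv\sim xy$, then $R=\sp{z^2,xy,\rho}$, and $(1,0,0)\to(0,0,1)\to(0,1,0)$ is a path from a merge to a fork. So $R=\sp{z^2,xy,uv}$. Here $u\not\sim y$, as $xyv$ is not a quasipotential. The images of $z^2$, $xy$, $uv$ in $(V/\K y)\otimes(V/\K u)$ have rank one and are linearly dependent. The image of $z^2$ differs from that of $xy$ in the left factor, and from that of $uv$ in the right factor. Hence the images of $xy$ and $uv$ are proportional. So $u,v\in\sp{x,y}$, contrary to Lemma~\ref{plane}.

{\bf Case 2:} up to passing to the opposite algebra, a generic point of $\Sigma^+$ has a successor. By Lemma~\ref{point}, $\Sigma^+$ is not a point, so $\Sigma^+\subseteq C^-$. By Lemma~\ref{conic} it is not a conic. So it is a line $v=0$, coming from a relation $r'=uv+zl$. Then $\Sigma^-$ is not a conic either. If it were a point, it would lie on $\Sigma^+$ and so have a predecessor, which Lemma~\ref{point} excludes. So $\Sigma^-$ is a line $v'=0$, coming from a relation $r''=v'w+mz$. By Lemma~\ref{common}, $v\not\sim v'$. Therefore $\Sigma^+$ is the other component of $C^-$. That is, $R(\cdot,P')=\K v$ for the merge $P'=\{w=z=0\}$. In particular
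$$
v(P')u+l(P')z\in\K v.
$$

Suppose $v(P')\neq0$. Then we may take $r'=v^2+czw$, with $c\neq0$ since $v^3$ is not a quasipotential. The point $P=\{v=z=0\}$ is a fork. We have $v'\notin\sp{v,z}$, as $R_0\neq vU$, and $v'\notin\sp{w,z}$, as otherwise $P'\to P$. Since $R(P,\cdot)\subset\sp{w,z}$, the line $\Sigma^-$ is not contained in $C^+$. By (\ref{die}), a non-zero element of $\mathcal S$ has the form $(e_1\otimes r'+e_2\otimes r'')\otimes v$. Right multiplication by $v$, as a map $V\to A_2/zV$, has kernel $P^\perp$. Contracting the third letter with $P$, we conclude that $ce_1z+e_2v'\in R$. By the uniqueness of $r''$, we get $e_2=0$ and $e_1\sim z$. But $zr'v$ is mapped to $zv\otimes v^2\notin Vz\otimes zV$, a contradiction.

Suppose $v(P')=0$. Then $l(P')=0$, so modulo $z^2$ the relation $r'$ is a product $xy$ with $y=v$. Here $x,y,z$ is a basis and $P'=(1,0,0)$. As $R(\cdot,P')=\K y$, the third relation is $\kappa xz+y(x+by+cz)+dzy$. Since $\Sigma^\pm$ are lines, $\kappa d\neq0$, and we scale $\kappa$ to $1$. The overlap $xz^2$ gives
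$$
g=-y^2x-by^3+(b-c)y^2z-dyzy+dzyz.
$$
There are $16$ words of degree $4$ avoiding $z^2,xy,xz,y^2x$. The products $xg$ and $gy$ reduce to
$$
-d(by^3z+cyzyz+dzy^2z)\quad\text{and}\quad-by^4+(b-c)y^2zy-dyzy^2+dzyzy,
$$
which are independent. So $\dim A_4\leq14$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{koszul}]
If $A\in\Omega$ is Koszul, its quadratic dual has Hilbert series $(1+t)^3$. If $0\neq z^2\in R$, the dual maps onto a polynomial ring in one variable, so $A$ is not Koszul. Regular quadratic algebras have a linear resolution \cite[Theorem 1.5]{AS}, and the algebras in I.2 have a quadratic Gr\"obner basis. In the other rows of Part I, the element $u$ from Lemma~\ref{along} lies in $E_2$. So the map $Q\otimes A\to R\otimes A$ is injective, and the Hilbert series shows that $0\to Q\otimes A\to R\otimes A\to V\otimes A\to A\to\K\to0$ is exact.
\end{proof}

\section{Proof of Part III of Theorem~\ref{main}}

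Let $A$ be cubic of subexponential growth, with a quasipotential $Q=efe'$ that is not a fourth power. Here $e,e'\in V$ and $f\in V^2$. Then $R=\sp{ef,fe'}$. Put $P=\{e=0\}$ and $P'=\{e'=0\}$.

Suppose that $P'=p_0,\dots,p_n=P$, $n\geq0$, is a chain for $f$. Extend it to a chain $p_{-1},\dots,p_{n+1}$. This is a closed path, and $W\subseteq\sp{f,ue',eu'}$, where $u=f(p_{n+1},\cdot)$ and $u'=f(\cdot,p_{-1})$. By Lemma~\ref{growth3}, the path alternates between $p_{-1}=P$ and $p_{n+1}=P'$. Hence $f(P',P)=0$, so $u\in\K e$ and $u'\in\K e'$. Then $\dim W\leq2$, a contradiction.

So there is no such chain. In particular $x=e$ and $y=e'$ form a basis, and Lemma~\ref{chain} puts $A$ in row III.1. Isomorphisms are scalings, since they preserve $E_1$ and $E_2$.

Conversely, let $A$ be in III.1. Put $I=(f)$ and $B=A/I$. By Lemma~\ref{chain}, every element of $A$ of positive degree lies in $yA+Ax+I$. As $fy=xf=0$, induction on the degree gives $fAf\subseteq\K[f]$. So for $k\geq1$ there are surjections of left $B$-modules
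$$
(B/Bx)\otimes(B/yB)\to I^k/I^{k+1},\qquad s\otimes s'\mapsto sf^ks'.
$$
This gives the coefficientwise bound $H_A\leq(1-t)^{-2}(1-t^2)^{-1}=(1-2t+2t^3-t^4)^{-1}$.

Suppose that the bound is attained in degrees below $n$, so that the surjections are bijective there. By the dimensions in Lemma~\ref{chain}, left multiplication by $y$ is injective on $B$ and on $B/Bx$. Hence it is injective on $A_{n-4}$. The syzygies of degree $n$ include $xf\otimes yA_{n-4}$, so
$$
\dim A_n\geq2\dim A_{n-1}-2\dim A_{n-3}+\dim A_{n-4}.
$$
Thus the bound is attained in degree $n$ as well, and $A\in\Lambda$.

\section{Proof of Part IV of Theorem~\ref{main}}

Let $A$ be cubic of subexponential growth with $RV\cap VR=\K y^4$ and $\dim A_6\geq16$. Then $R=\sp{y^3,f}$, where
$$
f=a_0x^3+a_1x^2y+a_2xyx+a_3yx^2+b_1y^2x+b_2yxy+b_3xy^2.
$$
Isomorphisms are compositions of scalings and shifts $x\to x+\nu y$. Once the relations are derived, the last column of the table follows by substitution, and the rows are distinguished by which $a_j$ vanish.

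Let $o=(1,0)$ and $o'=(0,1)$. Put $f_1=f(o,\cdot,\cdot)$, $f_2=f(\cdot,o,\cdot)$ and $f_3=f(\cdot,\cdot,o)$. In Lemma~\ref{growth3} we always have $\dim W\leq3$, since each of the two summands of $W$ contains $y^2$ or has dimension at most one. So by that lemma
\begin{equation}\label{closed}
\text{every closed path is $2$-periodic, and is constant if its length is odd or if $p_1=o$.}
\end{equation}
For the last assertion, note that $R(p_n,q,o)=0$ is a single linear condition on $q$.

\subsection{Case $a_0=0$}

If $a_1=a_3=0$, then $o,o$ is a closed path with $\dim W\leq2$, which is impossible. So, passing to the opposite algebra if $a_1=0$, we may assume $a_1=1$. In $A$ we have
\begin{align}
yx^2y&=-a_2yxyx-a_3y^2x^2-b_2y^2xy-b_3yxy^2,\label{red1}\\
x^2y^2&=-a_2xyxy+a_2a_3yxyx+a_3^2y^2x^2+(a_3b_2-b_1)y^2xy+(a_3b_3-b_2)yxy^2.\label{red2}
\end{align}

{\bf Case 1:} $a_2=0$. A shift makes $b_3=0$, so $f$ has the form in IV.2. Put $\xi_n=b[n]_a$. If $c+a\xi_n=0$ for some $n\geq1$, then
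$$
(\xi_n,1),\ o,\ (\xi_{n-1},1),\ o,\ \dots,\ o,\ (0,1)
$$
is a closed path of odd length, contrary to (\ref{closed}). So $A$ is in row IV.2.

Conversely, put $m_j=y^2(xy)^jxy^2$. By (\ref{red2}), the overlap $x^2y^3$ gives $(c+a\xi_1)m_0$. Let $j\geq1$ and work modulo $m_0,\dots,m_{j-1}$. Put $w_i=y^2(xy)^{j-1-i}x^2(xy)^ixy^2$. Then (\ref{red2}) gives $w_0=bm_j$. The identity $x^2\cdot xy=a\,xy\,x^2+b(xy)^2+cxy^2x$ gives $w_i=aw_{i-1}+bm_j$. So $w_{j-1}=\xi_jm_j$, and the overlap $x^2m_{j-1}$ gives
$$
a^2w_{j-1}+(ab+c)m_j=(c+a\xi_{j+1})m_j.
$$
Under the condition in IV.2, it follows that $y^3$, $f$ and all $m_j$ form a Gr\"obner basis. The normal words are $sx^k$, where $s$ is empty or ends in $y$, contains neither $x^2$ nor $y^3$, and contains $y^2$ at most once. The words $s$ have the generating function
$$
1+\frac{t(1+t)}{1-t^2}+\frac{t^2(1+t)}{(1-t^2)^2}=\frac1{(1-t)(1-t^2)}.
$$
So $A\in\Lambda$.

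{\bf Case 2:} $a_2=a\neq0$. The overlap $x^2y^3$ gives
$$
g=xyxy^2-a_3yxyxy+a_3^2y^2xyx+a^{-1}(b_1-a_3b_2+a_3^2b_3)y^2xy^2.
$$
The words avoiding $y^3$, $x^2y$, $xyxy^2$ are $y^\epsilon(xy^2)^i(xy)^jx^k$ with $\epsilon\leq2$. Their generating function is $(1+t)^{-1}(1-t)^{-3}$. The overlaps of $g$ with $y^3$ resolve, since $yxyxy^2$ reduces to $a_3y^2xyxy$. So $\dim A_6\geq16$ exactly when $G=fxy^2-xg$ reduces to zero, and then $A\in\Lambda$. By (\ref{red2}), the terms of the reduction of $G$ that begin with $x$ are
$$
(a_3-a^2)(xyxyxy-a_3xy^2xyx)+\bigl(b_3-a^{-1}b_1+(a-a^{-1}a_3)(a_3b_3-b_2)\bigr)xy^2xy^2.
$$
Hence $a_3=a^2$ and $b_1=ab_3$. Put $m=y^2xyxy$. Now (\ref{red1}) and (\ref{red2}) give successively
\begin{gather*}
y^2x^2y^2=-am,\qquad y^2x^3y=(ab_3-b_2)m,\\
yx^2yxy=a^2yxyxyx+a^3yxy^2x^2+(ab_2-b_3)yxy^2xy+(a^2-1)b_2m,\\
yx^3y^2=\bigl(a^4b_3-(a^3+a^2-a)b_2\bigr)m.
\end{gather*}
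So $G$ reduces to
$$
a^2yx^3y^2+ab_3y^2x^2y^2+b_2yxyxy^2=a^2(a^2-1)\bigl((1+a^2)b_3-(1+a)b_2\bigr)m.
$$
This gives row IV.3.

\subsection{Case $a_0=1$}

\begin{lemma}
The tensor $f_2$ has rank $2$.
\end{lemma}

\begin{proof}
Assume that it has rank one. After a shift, $a_1=0$, and then $b_2=0$. Put $e=x+a_3y$, $\beta=a_2x+b_3y$ and $\delta=a_3x+b_1y$. Then
$$
f=xf_1+y\delta x,\qquad f_1=x^2+y\beta,\qquad f_2=ex.
$$
Let $P=\{e=0\}$. If $\beta=0$, then $o,o'$ is a closed path. If $a_2=a_3=0$, so is $o,o',o$. If $\beta,\delta\in\K e$, so is $o,o',P,o$. By (\ref{closed}) none of these cases occurs.

In particular, $a_1,a_2,a_3$ are not all equal. Shifts preserve their differences. So, passing to the opposite algebra and renormalizing if necessary, we may assume $a_2\neq a_3$. If now $\delta=0$, then $a_2b_3\neq0$, and the opposite algebra has $a_1=a_3=0\neq a_2$ and $\delta\neq0$. So we may also assume $\delta\neq0$.

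We show that $f_1s=0$ has no non-zero solution $s\in A_3$. By the description of the image of $\partial$, an equality $xs_1+ys_2=0$ in $A$ means that $s_1=f_1\xi$ and $s_2\in\delta x\xi+y^2A$ for some $\xi$. Applied to $f_1s=0$, this gives $xs=f_1\xi$ and $\beta s\in\delta x\xi+y^2A$, with $\xi\in V^2$. Applied to $x(s-x\xi)-y\beta\xi=0$, it gives
$$
s=x\xi+f_1u,\qquad\beta\xi+\delta xu\in y^2A,\qquad u\in V.
$$
Applied to $\beta s-\delta x\xi\in y^2A$, it gives $a_2s-a_3x\xi\in f_1A$. As $a_2\neq a_3$, we get $x\xi=f_1v$ in $A$ for some $v\in V$. Thus, for some scalars $c,c'$, in $V^3$ we have
$$
x\xi-f_1v-cf\in\K y^3,\qquad\beta\xi+\delta xu-c'f\in y^2V.
$$
The first inclusion gives $\xi=xv+cf_1$ and $\beta v+c\delta x\in\K y^2$. In the second, the words beginning with $xy$ give $c'=a_2c$, since $\beta\neq0$. Comparing the remaining coefficients, we obtain
$$
a_2v=-ca_3x,\qquad b_3v+cb_1x\in\K y,\qquad a_2v+a_3u=0,\qquad b_3v+b_1u=c(a_2a_3-b_3)x.
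$$
If $a_3=0$, then $a_2b_1\neq0$, and successively $v=0$, $c=0$, $u=0$. If $a_3\neq0$ and $c=0$, then $u=0$, and $v=0$ since $\beta\neq0$. If $a_3c\neq0$, then $a_2\neq0$, $v=-ca_3x/a_2$, $u=cx$ and $b_3v=-cb_1x$. This gives $b_3=a_2a_3$ and $b_1=a_3^2$, that is, $\beta,\delta\in\K e$, which was excluded. So $s=0$.

No non-zero element of degree at most $2$ annihilates $V$, so $f_1$ is injective on $A_n$ for all $n\leq3$. The positive part of $A/yA$ is a shift of $A/f_1A$. So $x_n=\dim(A/yA)_n$ equals $\dim A_{n-1}-\dim A_{n-3}$ for $1\leq n\leq6$. As $y^3=0$, we have $\dim A_n\leq x_n+x_{n-1}+x_{n-2}$. Hence $\dim A_5\leq5+4+3$ and $\dim A_6\leq6+5+4$, a contradiction.
\end{proof}

It follows that the only elements of $R$ with a left or right linear factor are the multiples of $y^3$. We use this repeatedly in the next proof.

\begin{lemma}
The tensors $f_1$ and $f_3$ are equal and have rank $2$.
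\end{lemma}

\begin{proof}
The space $A_6$ is the cokernel of $VRV^2\oplus V^2RV\to A_3\otimes A_3$, so the kernel of this map has dimension at least $12$. The part $Vy^3V^2\oplus V^2y^3V$ has dimension $16$. Its image is $Vy^2\otimes yV^2+V^2y\otimes y^2V$, of dimension $5$, so it contributes only $11$ to the kernel. Hence the kernel contains an element whose coefficients $S\in V\otimes V^2$ and $T\in V^2\otimes V$ of $f$, in the two summands, are not both zero. Contracting its first three letters with $p,q,o$, or its last three with $o,q,p$, we get
\begin{align}
f_2(q,\cdot)\,S(p,\cdot,\cdot)+f_1\,T(p,q,\cdot)&\in R\qquad\text{if }f_3(p,q)=0,\label{E}\\
S(\cdot,q,p)\,f_3+T(\cdot,\cdot,p)\,f_2(\cdot,q)&\in R\qquad\text{if }f_1(q,p)=0.\label{EE}
\end{align}
If $S=0$, then (\ref{E}) gives $T\in f_3V$, and then (\ref{EE}) gives $T=0$. By symmetry, both $S$ and $T$ are non-zero.

Let $q$ be generic. Define $p,p',q'$ by $f_3(p,q)=f_2(q,p')=f_1(p',q')=0$. Then $p'$ is generic, and $p',q'\neq o$. If $f_3(p',q')\neq0$, then contraction of the first two letters with $p',q'$ is injective on $R$. It annihilates the element in (\ref{E}), so this element is zero. Contracting it with $p'$ alone, we obtain
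\begin{equation}\label{van}
T(p,q,\cdot)=0\quad\text{and}\quad S(p,\cdot,\cdot)=0.
\end{equation}
If $f_3$ has rank $2$, then $p$ is generic, and (\ref{van}) would give $S=0$. So $f_3(p',q')=0$ for generic $p'$, whence $f_1\sim f_3$. The same conclusion holds if $f_1$ has rank $2$. Since $x^2$ has coefficient $1$ in both, they are then equal.

It remains to exclude the case where both have rank one. After a shift making $a_2=0$, we have $f_1=xe'$, $f_3=ex$ and $f=exe'+byxy$ modulo $y^3$. Here $e=x+a_3y$, $e'=x+a_1y$ and $b\neq0$. If $e=e'=x$, then $o',o,o,o'$ is a closed path, contrary to (\ref{closed}). So by symmetry we may assume $e'\neq x$. Then $f_3(p',q')\neq0$ for generic $p'$, and (\ref{van}) gives $S=eS'$ and $T=eT'$.

Apply (\ref{EE}) with $p=\{e'=0\}$ and $q$ generic. The element in it has the left factor $e$, so it is zero. As $f_2(\cdot,q)\not\sim x$, we get $S'=ue'$ and $T'=ve'$ with $u,v\in V\setminus\{0\}$. Now (\ref{E}) with $q=o'$ and $p$ generic gives $f_2(o',\cdot)u+v(o')xe'=0$. So $f_2(o',o')=0$, and $o',o,o'$ is a closed path, contrary to (\ref{closed}).
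\end{proof}

The equality $f_1=f_3$ says that $a_1=a_2=a_3$ and $b_1=b_3$. A shift makes $a_1=a_2=a_3=0$. Then $b_2b_3\neq0$ by the two lemmas, and a scaling puts $A$ in row IV.1.

Conversely, let $A$ be in IV.1. The ideal of relations contains
\begin{align*}
g_1&=xf-fx=x^2y^2-y^2x^2+a(xyxy-yxyx),\\
g_2&=a(xyxy^2-yxyxy)-y^2x^2y,\\
g_3&=a(x^2yxy-xyxyx)-xy^2x^2-y^2xy^2,
\end{align*}
where $g_2$ and $g_3$ are $g_1y$ and $xg_1-fy^2$ modulo $y^3$. The words avoiding $y^3$, $x^3$, $x^2y^2$, $xyxy^2$, $x^2yxy$ are
$$
y^\epsilon(xy^2)^i(xy)^j(x^2y)^kx^l,\qquad\epsilon,l\leq2.
$$
Those with $\epsilon=0$ have the generating function $\sum x_nt^n=\bigl((1-t)(1-t^2)(1-t^3)\bigr)^{-1}$, and all of them together have $(1+t)^{-1}(1-t)^{-3}$. We prove by induction on $n$ that these words are independent in $A_n$.

Write $f=xf_1+yh$, where $f_1=x^2+y^2$ and $h=yx+axy$. Then $f_1xy^2=0$ in $A$, and $yg_1+g_2$ shows that $hxy^2\in y^2A$. By the induction hypothesis, $\dim xy^2A_{n-6}=x_{n-6}$. Let $N$ be the right annihilator of $f_1$ in $A_{n-3}$. Then
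$$
x_n\geq\dim(A/yA)_n=\dim A_{n-1}-\dim A_{n-3}+\dim N\geq\dim A_{n-1}-\dim A_{n-3}+x_{n-6}=x_n.
$$
So $\dim(A/yA)_n=x_n$ and $N=xy^2A_{n-6}$. If $ys=0$ with $s\in A_{n-1}$, then $s\in hN+y^2A\subseteq y^2A$. Hence $\dim yA_{n-1}=\dim(A/y^2A)_{n-1}=x_{n-1}+x_{n-2}$, and the induction is complete. Thus $A\in\Lambda$, and Theorem~\ref{main} is proved.

\section{More remarks}\label{more}

\subsection{The hypotheses}

Conditions (a) and (b) of Theorem~\ref{main} do not change under extension of scalars. So their equivalence holds over every field.

The bounds on $\dim A_4$ in the quadratic case and on $\dim A_6$ in the cubic case cannot be lowered. The algebra with relations $z^2$, $xz-y^2$, $xy-yz$ has polynomial growth, $\dim A_3=10$ and $\dim A_4=14$. The algebra with relations $y^3$, $x^2y+xyx$ has polynomial growth, $\dim A_4=9$, $\dim A_5=12$ and $\dim A_6=15$. Both statements follow from the reductions made for rows II.2 and IV.3.

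\subsection{Comparison with the earlier tables}

Let ${\rm char}\,\K\notin\{2,3\}$. The tables in \cite[Theorem 1.11]{IS} then differ from ours in two ways, of which we give examples.

First, some of their rows coincide. The algebras R2 and R3 both lie in II.6 with $a=-1$ and $b=c$, so they are isomorphic. The shift $x\to x+\frac12y$ turns Z3 into Z9 with $a=1$.

Second, the restriction $a\neq-1$ in rows N16--N19 omits some algebras. For instance, the algebra with relations $xy$, $yz$, $x^2-xz+zx-z^2$ lies in I.1, with $D_n=2^{n-1}$ for $n\geq1$. It therefore belongs to $\Omega$.

\end{document}
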